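\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dl}{\underline{d}}

\begin{document}

\title{The Erd\H{o}s--Landau inequality with constant one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B05; Secondary 11B13, 11B30}

\begin{abstract}
The Erd\H{o}s--Landau inequality states that adding a basis of mean order $\lambda$ to a set of Schnirelmann density $\alpha$ raises the density by at least $\alpha(1-\alpha)/(2\lambda)$. Pl\"unnecke, settling a conjecture of Erd\H{o}s, removed the factor $2$ when the mean order is replaced by the order. We remove it for the mean order itself, which gives the best possible absolute constant. This follows from a version of Pl\"unnecke's inequality for the mean order. We prove the same results for lower asymptotic density, and we discuss how far they can be improved.
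\end{abstract}

\maketitle

\section{Introduction}

\noindent A classical principle of additive number theory is that adding a basis to a set of integers increases its density, however sparse the basis may be. Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The \emph{Schnirelmann density} of $A\subset\N$ is $\sigma(A)=\inf_{n\geq 1}|A\cap[1,n]|/n$, and a set $B\subset\N_0$ containing $0$ is a \emph{basis of order $h$} if $h$ is the least integer for which the $h$-fold sumset $hB$ is $\N_0$. The best known form of the principle is due to Pl\"unnecke \cite{Plun}.

\begin{theorem}\label{thm:plun}
Let $B$ be a basis of order $h$, and let $A\subset\N$ have $\sigma(A)=\alpha>0$. Then $\sigma(A+B)\geq\alpha^{1-1/h}$.
\end{theorem}

\noindent The first result of this kind for general bases was the bound $\sigma(A+B)\geq\alpha+\alpha(1-\alpha)/(2h)$ of Erd\H{o}s \cite{Erd}, who conjectured that the factor $2$ could be dropped. Theorem \ref{thm:plun} implies this conjecture. An account of its proof can be found in \cite{Ruz}, and Petridis \cite{Pet} gave a short approach to the underlying inequality for finite sets.

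The order of a basis is decided by the integers that are hardest to represent. Landau \cite{Lan} noticed that the argument of Erd\H{o}s depends only on the \emph{average} number of summands.

\begin{defn}
Let $0\in B\subset\N_0$. For $m\in\N_0$ let $\ell(m)$ be the least $j\geq0$ such that $m\in jB$, where $0B=\{0\}$, and let $\ell(m)=\infty$ if there is no such $j$. The \emph{mean order} of $B$ is
\[
\lambda=\sup_{n\geq1}\ \frac1n\sum_{m=1}^n\ell(m).
\]
\end{defn}

\noindent The Erd\H{o}s--Landau inequality is the statement that
\begin{equation}\label{eq:EL}
\sigma(A+B)\;\geq\;\alpha+c\,\frac{\alpha(1-\alpha)}{\lambda}
\end{equation}
holds with $c=1/2$. The problem of raising this constant towards the value $1$ was taken up by Brauer \cite{Bra}, by S.~Selberg \cite{Sel}, who reached $c=3/4$, and by Kasch \cite{Kas}, who gave refinements in which $c$ depends on $\alpha$; see Chapter I of \cite{HR}. Theorem \ref{thm:plun} does not solve this problem. Averaging the inequality $\ell(n)\leq\ell(m)+\ell(n-m)$ over $m$ shows that $1\leq\lambda\leq h\leq2\lambda$, and the ratio $h/\lambda$ can be arbitrarily close to $2$. For such bases, with $\alpha=1/2$ and $\lambda$ large, Theorem \ref{thm:plun} yields only $c=\log2+o(1)$, which is less than Selberg's constant. As far as we know, the question of whether \eqref{eq:EL} holds with $c=1$ has remained open. Our main result answers it.

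\begin{theorem}\label{thm:main}
Let $B$ be a basis of mean order $\lambda$, and let $A\subset\N$ have $\sigma(A)=\alpha$. Then
\[
\sigma(A+B)\;\geq\;\alpha+\frac{\alpha(1-\alpha)}{\lambda}.
\]
\end{theorem}

\noindent No larger absolute constant is possible in \eqref{eq:EL}, as one sees by taking $B=\N_0$ and letting $\alpha\to1$. We deduce Theorem \ref{thm:main} from a pair of inequalities of Pl\"unnecke type. Given a real number $\lambda\geq1$, write $\lambda=k+\theta$ with $k\in\N$ and $0\leq\theta<1$, and put
\[
P_\lambda(x)=(1-\theta)\,x^k+\theta\,x^{k+1}\qquad(x\geq1).
\]
This function is continuous and non-decreasing in $\lambda$, and continuous and strictly increasing in $x$.

\begin{theorem}\label{thm:power}
Let $B$ be a basis of mean order $\lambda$, let $A\subset\N$, and suppose that $\alpha=\sigma(A)>0$ and $\gamma=\sigma(A+B)<1$. Then
\begin{equation}\label{eq:power}
P_\lambda\Big(\frac{\gamma}{\alpha}\Big)\geq\frac1\gamma
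\qquad\text{and}\qquad
P_\lambda\Big(\frac{1-\alpha}{1-\gamma}\Big)\geq\frac1{1-\alpha}.
\end{equation}
In particular, for every integer $q\geq\lambda$ we have
\begin{equation}\label{eq:integer}
\gamma\geq\alpha^{1-1/(q+1)}
\qquad\text{and}\qquad
1-\gamma\leq(1-\alpha)^{1+1/q}.
\end{equation}
\end{theorem}

\noindent Some loss in the exponent, compared with Theorem \ref{thm:plun}, is unavoidable. For instance, the basis $B=\{0,1\}+3\N_0$ has mean order $3/2$ (here $3\N_0$ denotes the non-negative multiples of $3$). For $A=1+3\N_0$ we have $\alpha=1/3$ and $\gamma=2/3<3^{-1/3}=\alpha^{1-1/\lambda}$. Thus one cannot simply replace $h$ by $\lambda$ in Theorem \ref{thm:plun}.

Our method also applies to the lower asymptotic density $\dl(A)=\liminf_{n\to\infty}|A\cap[1,n]|/n$. Suppose that $0\in B\subset\N_0$ and that $\ell(m)$ is finite for all $m\geq m_0$. The \emph{asymptotic mean order} of $B$ is then $\limsup_{n\to\infty}\frac1n\sum_{m=m_0}^n\ell(m)$. In this setting Rohrbach \cite{Roh} proved the analogue of \eqref{eq:EL} with $c=1/2$, and Jin \cite{Jin} proved the analogue of Theorem \ref{thm:plun}, which involves the asymptotic order instead.

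\begin{theorem}\label{thm:asymp}
Let $B$ have finite asymptotic mean order $\lambda$, let $A\subset\N$, and put $\alpha=\dl(A)$ and $\gamma=\dl(A+B)$. Then $\gamma\geq\alpha+\alpha(1-\alpha)/\lambda$. Moreover, if $\alpha>0$ and $\gamma<1$, then \eqref{eq:power} and \eqref{eq:integer} hold.
\end{theorem}

\noindent The proofs use two known ideas. The first is the argument of Petridis \cite{Pet}, which bounds all iterated sumsets of a suitably extremal set. The second is the duality between a set and the complement of its sumset, familiar for example from Hamidoune's isoperimetric method \cite{Ham}. The additional step is to find a set $X$ such that Petridis's argument applies to $X$ and to the complement of $X+B$ at the same time. The former shows that a typical integer is many steps away from $X$. The latter shows that some points of $X$ need many steps even to leave $X$, and these two contributions to the mean order can be added.

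In Section \ref{sec:cuts} we introduce the two-sided configurations just described, which we call cuts, and we bound the mean order from below in terms of a cut. In Section \ref{sec:general} we show that any set with a small sumset gives rise to a cut, and we deduce Theorems \ref{thm:main} and \ref{thm:power}. Theorem \ref{thm:asymp} is proved in Section \ref{sec:asymp}. In Section \ref{sec:further} we consider possible improvements; in particular we show that a constant larger than $1$ is admissible in \eqref{eq:EL} once $\lambda$ is large.

\section{The case of cuts of a finite interval}\label{sec:cuts}

\noindent From now on $B$ is a subset of $\N_0$ containing $0$, so that the sets $jB$ increase with $j$. All intervals in this section and the next are intervals of integers.

\begin{defn}\label{def:cut}
Let $K,L>1$ and let $I=[a,b]$ be a non-empty finite interval. A \emph{$(K,L)$-cut} of $I$ is a pair $(X,C)$ of subsets of $I$ such that
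\begin{equation}\label{eq:cut0}
a\in X,\qquad b\in C,\qquad C=I\setminus(X+B),\qquad X=I\setminus(C-B),
\end{equation}
and such that for all $j\geq0$ and all $t\in I$ we have
\begin{align}
|(X+(j+1)B)\cap(-\infty,t]|&\leq K\,|(X+jB)\cap(-\infty,t]|,\label{eq:cut1}\\
|(C-(j+1)B)\cap[t,\infty)|&\leq L\,|(C-jB)\cap[t,\infty)|.\label{eq:cut2}
\end{align}
\end{defn}

\begin{remark}\label{rem:reflect}
If $(X,C)$ is a $(K,L)$-cut of $I$, then $(-C,-X)$ is an $(L,K)$-cut of $-I$.
\end{remark}

\noindent For $\lambda=k+\theta$ as in the introduction, and $x>1$, we write
\begin{equation}\label{eq:Q}
Q_\lambda(x)=x+x^2+\dots+x^k+\theta\,x^{k+1}=\frac{x}{x-1}\,\big(P_\lambda(x)-1\big).
\end{equation}
The aim of this section is to prove the following result.

\begin{theorem}\label{thm:cut}
Let $B$ be a basis of mean order $\lambda$, and suppose that some interval has a $(K,L)$-cut. Then
\begin{equation}\label{eq:KL}
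\frac1{L-1}\leq Q_\lambda(K)\qquad\text{and}\qquad\frac1{K-1}\leq Q_\lambda(L).
\end{equation}
\end{theorem}

\noindent We first note how \eqref{eq:KL} is related to the inequalities in Theorem \ref{thm:power}.

\begin{lemma}\label{lem:translate}
Let $0<\alpha<\gamma<1$, and let $K=\gamma/\alpha$ and $L=(1-\alpha)/(1-\gamma)$. Then \eqref{eq:KL} is equivalent to \eqref{eq:power}.
\end{lemma}

\begin{proof}
We have
\[
\frac1{L-1}=\frac{1-\gamma}{\gamma-\alpha}=\frac{K}{K-1}\Big(\frac1\gamma-1\Big),
\qquad
\frac1{K-1}=\frac{\alpha}{\gamma-\alpha}=\frac{L}{L-1}\Big(\frac1{1-\alpha}-1\Big).
\]
It remains to compare these expressions with \eqref{eq:Q}.
\end{proof}

\noindent Theorem \ref{thm:cut} will follow from the next estimate. The error terms are included for use in Section \ref{sec:asymp}.

\begin{lemma}\label{lem:key}
Let $\lambda\geq1$ and $D\geq0$ be real numbers, let $M\geq\lambda+2$ be an integer, and suppose that
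\begin{equation}\label{eq:meanD}
\sum_{m=0}^{t-1}\min(\ell(m),2M)\leq\lambda t+D\qquad\text{for all }t\in\N.
\end{equation}
Let $(X,C)$ be a $(K,L)$-cut of an interval with $n$ elements, and let $r$ be the number of $m\in[0,n-1]$ with $\ell(m)>M$. Then
\[
|X|\,\Big(\frac1{L-1}-Q_\lambda(K)\Big)\;\leq\;(M+1)D+\frac{r}{L-1}.
\]
\end{lemma}

\begin{proof}
Let $I=[a,b]$ be the interval. For $z\in I$ let
\[
d(z)=\min\{j\geq0:z\in X+jB\},\qquad e(z)=\min\{j\geq0:z\in C-jB\},
\]
where $\min\emptyset=\infty$. By \eqref{eq:cut0}, we have $z\in X$ if and only if $e(z)\geq2$. We combine $d$ and $e$ into a truncated signed distance $f:I\to[-M,M]$, defined by
\[
f(z)=\begin{cases}\min(d(z),M)&\text{if }z\notin X,\\ \max(2-e(z),-M)&\text{if }z\in X.\end{cases}
\]
Thus $f\geq1$ outside $X$, $f\leq0$ on $X$, and $f\leq\min(d,M)$ everywhere.

We claim that $f(z+\beta)\leq f(z)+1$ whenever $\beta\in B$ and $z,z+\beta\in I$. If $e(z)\leq2$ then $f(z)=\min(d(z),M)$, and the claim follows from $d(z+\beta)\leq d(z)+1$. If $e(z)\geq3$ then $e(z+\beta)\geq e(z)-1\geq2$, so both $z$ and $z+\beta$ lie in $X$, and the claim follows again. Since the elements of $B$ are non-negative, any path from $y\in I$ to $z\in I$ with steps in $B$ stays in $I$. Hence
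\begin{equation}\label{eq:lip}
f(z)-f(y)\leq\min(\ell(z-y),2M)\qquad\text{for all }y\leq z\text{ in }I.
\end{equation}

Let $g(z)=\min_{a\leq y\leq z}f(y)$. We shall estimate $\Sigma=\sum_{z\in I}(f(z)-g(z))$ in two ways. As $a\in X$, the non-increasing function $g$ takes its values in $[-M,0]$. So $I$ splits into at most $M+1$ maximal intervals on which $g$ is constant, and on such an interval with left endpoint $y$ we have $g=f(y)$. Applying \eqref{eq:lip} and \eqref{eq:meanD} on each of them, we get
\begin{equation}\label{eq:upper}
\Sigma\leq\lambda n+(M+1)D.
\end{equation}

For a lower bound, we write
\[
\Sigma=\sum_{j=-M}^{M-1}|S_j|,\qquad\text{where }S_j=\{z\in I:g(z)\leq j<f(z)\}.
\]
If $1\leq j\leq M-1$ then $S_j=I\setminus(X+jB)$, so \eqref{eq:cut1} with $t=b$ gives $|S_j|\geq n-K^j|X|$. Writing $\lambda=k+\theta$ and using $k+1\leq M-1$, we deduce that
\begin{equation}\label{eq:outer}
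\sum_{j=1}^{M-1}|S_j|\;\geq\;|S_1|+\dots+|S_k|+\theta\,|S_{k+1}|\;\geq\;\lambda n-Q_\lambda(K)\,|X|.
\end{equation}

To handle the remaining indices, put $C_i=(C-iB)\cap I$. We claim that
\begin{equation}\label{eq:step}
|C_{i+1}|-|C_i|\leq(L-1)\,|S_{1-i}|\qquad\text{for }1\leq i\leq M+1.
\end{equation}
This is trivial if $C_i=I$. Otherwise let $s$ be the least element of $I\setminus C_i$. For $i$ in the stated range, we have $f(z)>1-i$ if and only if $e(z)\leq i$, that is, if and only if $z\in C_i$. Consequently $g(z)\leq1-i$ if and only if $z\geq s$, and so $S_{1-i}=C_i\cap[s,b]$. The sets $C_i$ and $C_{i+1}$ both contain $[a,s-1]$. Therefore, by \eqref{eq:cut2} with $t=s$,
\[
|C_{i+1}|-|C_i|=|C_{i+1}\cap[s,b]|-|C_i\cap[s,b]|\leq(L-1)\,|C_i\cap[s,b]|,
\]
which proves \eqref{eq:step}.

Now $|C_1|=n-|X|$ by \eqref{eq:cut0}. Moreover, since $b\in C$, the set $C_{M+2}$ contains every $z\in I$ with $\ell(b-z)\leq M$, so $|C_{M+2}|\geq n-r$. Summing \eqref{eq:step} over $i$, we obtain
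\begin{equation}\label{eq:inner}
\sum_{j=-M}^{0}|S_j|\;\geq\;\frac{|X|-r}{L-1}.
\end{equation}
The lemma follows on adding \eqref{eq:outer} and \eqref{eq:inner} and comparing with \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Let $(X,C)$ be the cut. Since $\ell(0)=0$, condition \eqref{eq:meanD} holds with $D=0$ for every $M$. All values of $\ell$ are finite, so for large $M$ we have $r=0$ in Lemma \ref{lem:key}. As $X$ is non-empty, the lemma gives the first inequality in \eqref{eq:KL}. The second follows from the first by Remark \ref{rem:reflect}.
\end{proof}

\section{Extension to arbitrary sets of positive Schnirelmann density}\label{sec:general}

\noindent To make use of Theorem \ref{thm:cut} we need to produce a cut from a set whose sumset is small. This is the content of the following result.

\begin{proposition}\label{prop:exist}
Let $0<\alpha<\gamma<1$, and let $K=\gamma/\alpha$ and $L=(1-\alpha)/(1-\gamma)$. Let $A\subset\N$, $N\in\N$ and $E\geq0$ be such that $|A\cap[1,t]|\geq\alpha t-E$ for all $t\in[0,N]$, and suppose that
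\[
\Delta:=\gamma N-KE-|(A+B)\cap[1,N]|>0.
\]
Then some interval $I\subset[1,N]$ has a $(K,L)$-cut $(X,C)$ with $|X|\geq\Delta/K$ and $|C|\geq\Delta$.
\end{proposition}

\noindent We shall verify \eqref{eq:cut1} and \eqref{eq:cut2} using a truncated form of the main lemma of Petridis \cite{Pet}. The proof is essentially his. The point for us is that a hypothesis at one truncation gives a conclusion at all earlier ones.

\begin{lemma}\label{lem:petridis}
Let $X\subset\Z$ be finite, let $N\in\Z$, and suppose that for every $R\subset X$ we have
\begin{equation}\label{eq:slope}
\big|\big((X+B)\setminus((X\setminus R)+B)\big)\cap(-\infty,N]\big|\leq K|R|.
\end{equation}
Then for every $Z\subset\N_0$ and every integer $t\leq N$ we have
\[
|(X+Z+B)\cap(-\infty,t]|\leq K\,|(X+Z)\cap(-\infty,t]|.
\]
\end{lemma}

\begin{proof}
Only finitely many elements of $Z$ contribute to either side, so we may assume that $Z=\{z_1,\dots,z_p\}$. Let $R_i$ be the set of $x\in X$ such that $x+z_i\leq t$ and $x+z_i\notin X+\{z_1,\dots,z_{i-1}\}$. Then $\sum_i|R_i|=|(X+Z)\cap(-\infty,t]|$.

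Let $w\leq t$ be an element of $X+Z+B$, and let $i$ be the least index with $w\in X+z_i+B$. In any representation $w=x+z_i+\beta$ with $x\in X$ and $\beta\in B$, we have $x+z_i\leq t$, and so $x\in R_i$ by the minimality of $i$. Hence $w-z_i$ belongs to $X+B$ but not to $(X\setminus R_i)+B$, and it is at most $N$. By \eqref{eq:slope}, each index $i$ thus accounts for at most $K|R_i|$ elements $w$. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $J=[1,N]$. For $Y\subset J$ put $\Gamma(Y)=(Y+B)\cap J$, and define
\[
\Phi_t(Y)=K\,|Y\cap[1,t]|+(N-t)-\frac1L\,\big|[t+1,N]\setminus Y\big|,
\qquad
\Phi(Y)=\min_{t\in[0,N]}\Phi_t(Y).
\]
Adding a point to $Y$ increases each $\Phi_t(Y)$ by either $K$ or $1/L$, and $1/L<K$. It follows that
\begin{equation}\label{eq:Phi}
\frac1L\,|Y\setminus Y'|\;\leq\;\Phi(Y)-\Phi(Y')\;\leq\;K\,|Y\setminus Y'|\qquad\text{whenever }Y'\subset Y\subset J.
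\end{equation}
Since $K\alpha=\gamma=1-(1-\alpha)/L$, for each $t\in[0,N]$ we have
\begin{align*}
\Phi_t(A\cap J)&=\Big(K-\frac1L\Big)|A\cap[1,t]|+\frac1L\,|A\cap J|+\Big(1-\frac1L\Big)(N-t)\\
&\geq K\alpha t+\Big(1-\frac{1-\alpha}L\Big)(N-t)-KE\;=\;\gamma N-KE.
\end{align*}
Choose $X_0\subset J$ maximizing $\Phi(X_0)-|\Gamma(X_0)|$, and let $C_0=J\setminus\Gamma(X_0)$. Comparison with $A\cap J$ shows that
\begin{equation}\label{eq:surplus}
\Phi(X_0)-|\Gamma(X_0)|\geq\Delta>0.
\end{equation}

We first compare $X_0$ with its subsets. For $R\subset X_0$, maximality and \eqref{eq:Phi} give
\begin{equation}\label{eq:sub}
|\Gamma(X_0)|-|\Gamma(X_0\setminus R)|\leq\Phi(X_0)-\Phi(X_0\setminus R)\leq K|R|.
\end{equation}
Next we compare $X_0$ with its supersets. For $R\subset C_0$, let $Y_R=J\setminus((C_0\setminus R)-B)$. Then $Y_R\supset X_0$ and $\Gamma(Y_R)\subset\Gamma(X_0)\cup R$. Using maximality and \eqref{eq:Phi} again, we find that
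\[
\frac1L\,|Y_R\setminus X_0|\leq\Phi(Y_R)-\Phi(X_0)\leq|\Gamma(Y_R)|-|\Gamma(X_0)|\leq|R|.
\]
The case $R=\emptyset$ shows that $X_0=J\setminus(C_0-B)$. With this, the general case reads
\begin{equation}\label{eq:super}
\big|\big((C_0-B)\setminus((C_0\setminus R)-B)\big)\cap[1,\infty)\big|\leq L|R|.
\end{equation}
By \eqref{eq:sub}, Lemma \ref{lem:petridis} applies to $X_0$. By \eqref{eq:super}, it also applies to $-C_0$, with $L$ and $-1$ in place of $K$ and $N$. Taking $Z=jB$, we conclude that $X_0$ and $C_0$ satisfy \eqref{eq:cut1} and \eqref{eq:cut2} for all $j\geq0$ and $t\in J$.

It remains to choose the interval. As $\Phi_N(\emptyset)=0$, it follows from \eqref{eq:surplus} that $X_0\neq\emptyset$. Let $a=\min X_0$. We have $\Phi_{a-1}(X_0)\leq N-a+1$ and $|\Gamma(X_0)|=N-a+1-|C_0\cap[a,N]|$, so \eqref{eq:surplus} gives
\[
|C_0\cap[a,N]|\geq\Delta.
\]
In particular $b=\max C_0$ exists and $b\geq a$. We have $\Phi_b(X_0)\leq K|X_0\cap[1,b]|+N-b$ and $|\Gamma(X_0)|\geq N-b$, so \eqref{eq:surplus} also gives
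\[
K\,|X_0\cap[1,b]|\geq\Delta.
\]
Let $I=[a,b]$, $X=X_0\cap I$ and $C=C_0\cap I$. Then $a\in X$, $b\in C$, and the two sets have the required sizes. The elements of $X_0\setminus X$ exceed $b$, and those of $C_0\setminus C$ are less than $a$. Hence, for every $j\geq0$, the sets $X_0+jB$ and $X+jB$ agree on $(-\infty,b]$, and the sets $C_0-jB$ and $C-jB$ agree on $[a,\infty)$. So $(X,C)$ satisfies \eqref{eq:cut0}, \eqref{eq:cut1} and \eqref{eq:cut2}.
\end{proof}

\noindent The results for Schnirelmann density now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:power}]
We have $\alpha\leq\gamma$, since $0\in B$. Let $\gamma<\gamma'<1$. There is $N\in\N$ with $|(A+B)\cap[1,N]|<\gamma'N$, so Proposition \ref{prop:exist} applies with $E=0$ and with $\gamma'$ in place of $\gamma$. By Theorem \ref{thm:cut} and Lemma \ref{lem:translate}, the inequalities \eqref{eq:power} hold with $\gamma'$ in place of $\gamma$. Letting $\gamma'\to\gamma$ we obtain \eqref{eq:power}. This implies \eqref{eq:integer}, because $P_\lambda(x)\leq P_q(x)=x^q$ for $x\geq1$.
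\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $0<\alpha<1$. Let $\gamma=\sigma(A+B)$, and suppose that $\gamma<\alpha+\alpha(1-\alpha)/\lambda$. Put $u=\alpha/\lambda<1$. Then $1-\gamma>(1-\alpha)(1-u)>0$. Writing $\lambda=k+\theta$, we deduce from the second inequality in \eqref{eq:power} that
\[
\frac1{1-\lambda u}=\frac1{1-\alpha}\leq P_\lambda\Big(\frac{1-\alpha}{1-\gamma}\Big)<P_\lambda\Big(\frac1{1-u}\Big)=\frac{1-(1-\theta)u}{(1-u)^{k+1}}.
\]
Thus $(1-u)^{k+1}<(1-\lambda u)(1-(1-\theta)u)$. However, Bernoulli's inequality gives
\[
(1-u)^{k+1}\geq(1-ku)(1-u)=(1-\lambda u)\big(1-(1-\theta)u\big)+\theta(\lambda-1)u^2,
\]
and since $\lambda\geq1$ this is a contradiction.
\end{proof}

\section{Extension to lower asymptotic density}\label{sec:asymp}

\noindent The asymptotic mean order gives no information about short intervals. We get around this with the lower bounds on $|X|$ and $|C|$ in Proposition \ref{prop:exist}, which make the error terms in Lemma \ref{lem:key} negligible.

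\begin{proof}[Proof of Theorem \ref{thm:asymp}]
We may assume that $\alpha>0$ and $\gamma<1$, the result being trivial otherwise. Note that $\lambda\geq1$. It suffices to prove \eqref{eq:power}, since the other inequalities follow from it exactly as in the previous section. By continuity, it is then enough to prove \eqref{eq:power} for any fixed parameters $\alpha',\gamma',\lambda'$ with
\[
0<\alpha'<\alpha,\qquad\gamma<\gamma'<1,\qquad\lambda'>\lambda.
\]
Let $K=\gamma'/\alpha'$ and $L=(1-\alpha')/(1-\gamma')$. There is $E\geq0$ such that $|A\cap[1,t]|\geq\alpha't-E$ for all $t\in\N_0$. There are also $\delta>0$ and arbitrarily large integers $N$ such that
\[
\gamma'N-KE-|(A+B)\cap[1,N]|\geq K\delta N.
\]
For each such $N$, Proposition \ref{prop:exist} provides a $(K,L)$-cut $(X,C)$ of an interval with $n\leq N$ elements, such that $|X|\geq\delta N$ and $|C|\geq\delta N$.

Fix an integer $M\geq\lambda'+2$. Since $\lambda'>\lambda$, there is a constant $D\geq0$, independent of $N$, for which \eqref{eq:meanD} holds with $\lambda'$ in place of $\lambda$. This also shows that the quantity $r$ in Lemma \ref{lem:key} satisfies $Mr\leq\lambda'N+D$. Suppose that $\eta:=1/(L-1)-Q_{\lambda'}(K)$ is positive. Then Lemma \ref{lem:key} yields
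\[
\eta\,\delta N\leq(M+1)D+\frac{\lambda'N+D}{M(L-1)}.
\]
Dividing by $N$ and letting $N\to\infty$, we get $\eta\,\delta\leq\lambda'/(M(L-1))$, which is false for large $M$. Hence $1/(L-1)\leq Q_{\lambda'}(K)$. The same argument for the reflected cuts $(-C,-X)$ gives $1/(K-1)\leq Q_{\lambda'}(L)$. By Lemma \ref{lem:translate}, this is what we had to prove.
\end{proof}

\section{On further improvements of the main result}\label{sec:further}

\noindent We finish by looking at two ways in which the results might be strengthened. Subsection \ref{subsec:large} concerns the constant in \eqref{eq:EL}, and Subsection \ref{subsec:exponent} concerns the exponent in \eqref{eq:integer}.

\subsection{Increasing the constant for bases of large mean order}\label{subsec:large}\hfill\\
The example showing that Theorem \ref{thm:main} has the best absolute constant has $\lambda=1$. For large $\lambda$, Theorem \ref{thm:power} gives more.

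\begin{corollary}\label{cor:large}
Inequality \eqref{eq:EL} holds with $c=2\log2-4/\lambda$.
\end{corollary}

\begin{proof}
We may assume that $\lambda>2$ and $0<\alpha<1$. Write $\gamma=\sigma(A+B)=\alpha+c'\alpha(1-\alpha)/\lambda$; we may also assume that $c'\leq2$. Then $\gamma\leq\alpha(1+2/\lambda)$ and $1-\gamma\geq(1-\alpha)(1-2/\lambda)>0$. As $P_\lambda(x)=x^k(1+\theta(x-1))\leq e^{\lambda(x-1)}$, the inequalities \eqref{eq:power} imply that
\[
\lambda(\gamma-\alpha)\geq\max\Big(\alpha\log\frac1\gamma,\ (1-\gamma)\log\frac1{1-\alpha}\Big).
\]
The function $x\mapsto\log(1/x)/(1-x)$ is decreasing for $0<x<1$, and equals $2\log2$ at $x=1/2$. If $\alpha\leq1/2$, the first term in the maximum therefore gives
\[
c'\geq\frac{\log(1/\alpha)-2/\lambda}{1-\alpha}\geq2\log2-\frac4\lambda.
\]
If $\alpha\geq1/2$, the second term gives $c'\geq(1-2/\lambda)\,2\log2\geq2\log2-4/\lambda$.
\end{proof}

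\noindent In the other direction, the constant cannot exceed $2$, however large $\lambda$ is.

\begin{proposition}
For every $q\in\N$ there are a basis $B$ of mean order $q$ and order $2q-1$, and a set $A\subset\N$ with $\sigma(A)=1/2$, for which equality holds in \eqref{eq:EL} with $c=2$.
\end{proposition}

\begin{proof}
Let $B=\{0,1\}\cup\{m\in\N:m\geq2q\}$. Then $\ell(m)=m$ for $m<2q$, and $\ell(m)=1$ for $m\geq2q$, so $B$ has order $2q-1$ and mean order $q$. Let $A=\N\setminus[q+1,2q]$. Then $\sigma(A)=1/2$ and $A+B=A\cup\{q+1\}$, so $\sigma(A+B)=1/2+1/(2q)$.
\end{proof}

\subsection{On the exponent in Theorem \ref{thm:power}}\label{subsec:exponent}\hfill\\
We saw in the introduction that the bound $\sigma(A+B)\geq\sigma(A)^{1-1/\lambda}$ can fail when $\lambda=3/2$. We know of no such example in which $\lambda$ is an integer. The analogous construction modulo $4$ comes as close as possible: the set $B$ of non-negative integers congruent to $0$ or $1$ has mean order $2$, and for the set $A$ of positive integers congruent to $1$ we have $\sigma(A+B)=1/2=\sigma(A)^{1/2}$. Our argument does not decide whether $q+1$ can be replaced by $q$ in the first inequality of \eqref{eq:integer}.

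\begin{question}
Let $q\geq2$ be an integer, and let $B$ be a basis of mean order at most $q$. Is it true that $\sigma(A+B)\geq\sigma(A)^{1-1/q}$ for every $A\subset\N$?
\end{question}

\end{document}
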